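# First countability of compact spaces with a $P$-base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dow and Feng proved that, if $\omega_1<\mathfrak b$, every compact space with an $\omega^\omega$-base is first countable. We determine in ZFC exactly which analytic directed sets can replace $\omega^\omega$. Apart from a trivial case, they are those of calibre $\omega_1$. For countably tight compact spaces the exact condition is calibre $(\omega_1,\omega)$. We also extend the Dow–Feng theorem on $\mathcal K(M)$-bases to a class containing all basic orders. Finally, we construct in ZFC an uncountable scattered compact space of height $\omega$ with a $P$-base, where $P$ has calibre $(\omega_1,\omega)$. This answers a question of Dow and Feng and shows that analyticity cannot be dropped.

## 1. Introduction

Spaces are Hausdorff. A *directed set* is a nonempty directed preorder, and *bounded* means bounded above. A *local $P$-base* at $x$ is a neighbourhood base $(U_p)_{p\in P}$ at $x$ with $U_q\subseteq U_p$ whenever $p\le q$. A space *has a $P$-base* if it has one at each point.

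A directed set $P$ has *calibre $(\omega_1,\omega)$* if for every family $(p_\alpha)_{\alpha<\omega_1}$ in $P$ there is an infinite $A\subseteq\omega_1$ with $\{p_\alpha:\alpha\in A\}$ bounded. It has *calibre $\omega_1$* if $A$ can always be taken uncountable. We write $\mathcal K(M)$ for the compact subsets of $M$ ordered by inclusion, and $t(x,X)$ for the tightness at $x$. The point $x$ is *strongly Fréchet* if, whenever $A_0\supseteq A_1\supseteq\cdots$ and $x\in\bigcap_n\overline{A_n}$, there are $a_n\in A_n$ with $a_n\to x$.

### Previous results

The following are the best previous results known to me. Here $M$ is a separable metrizable space.

* Dow and Feng [DF, Theorem 3.8] proved that a countably tight compact space with a $\mathcal K(M)$-base is first countable. They also showed that a compact space with a $P$-base is countably tight if $P$ has calibre $\omega_1$ [DF, Corollary 3.2]. Hence, under $\omega_1<\mathfrak b$, compact spaces with an $\omega^\omega$-base are first countable. This solved a problem of Banakh [Ban].
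* Consistently, some non-first-countable compact space has a $P$-base with $P$ of calibre $\omega_1$ [DF, §5].
* Feng [F] proved that a scattered compact space of countable height with a $\mathcal K(M)$-base is countable, and that a Fréchet group with a $\mathcal K(M)$-base is metrizable.
* It was asked whether a scattered compact space of countable height with a $P$-base must be countable when $P$ has calibre $(\omega_1,\omega)$. See [DF, Question 4.5], where $\omega_1=\mathfrak b$ is assumed, and [F, Question 3.3]. The answer is positive for finite height [DF, Theorem 4.4]. Feng and Gartside proved it for hereditarily meta-Lindelöf spaces [FG, Theorem 3.7].

### New results

A directed set is *analytic* if it is an analytic subset of a Polish space and its order relation is analytic. No definability is assumed of the space $X$ or of the map $p\mapsto U_p$. All results are theorems of ZFC.

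**Theorem A.** *Let $P$ be an analytic directed set of calibre $(\omega_1,\omega)$, and let $X$ have a local $P$-base at $x$. Then $X$ is first countable at $x$ in each of the following cases:*

*(a) $X$ is regular and countably compact, and $t(x,X)\le\omega$;*

*(b) $x$ is strongly Fréchet.*

**Theorem B.** *Let $P$ be an analytic directed set.*

1. *All countably tight compact spaces with a $P$-base are first countable if and only if $P$ has calibre $(\omega_1,\omega)$.*
2. *Suppose that $P$ has a countable unbounded subset. Then all compact spaces with a $P$-base are first countable if and only if $P$ has calibre $\omega_1$.*

The case omitted from (2) is trivial. If all countable subsets of $P$ are bounded, then $G_\delta$-sets are open in any space with a $P$-base, so such a compact space is finite. The case $P=\omega^\omega$ of (2) gives the main theorem of [DF].

Call $P$ *weakly basic* if it carries a second countable topology, not necessarily Hausdorff, in which every convergent sequence has a bounded subsequence. This class contains every $\mathcal K(M)$ and every basic order of Solecki and Todorčević [ST], definable or not.

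**Theorem C.** *Let $P$ be weakly basic. If $X$ is compact, $t(x,X)\le\omega$, and $X$ has a local $P$-base at $x$, then $X$ is first countable at $x$.*

The proof in [DF] uses that *whole* convergent sequences in $\mathcal K(M)$ are bounded. This fails, for example, in the positive cone of $\ell^1$. Theorems A–C apply to that cone, although it is not Tukey reducible to any $\mathcal K(M)$ (Example 5.1).

**Theorem D.** *There are a directed set $P$ of calibre $(\omega_1,\omega)$ and a scattered compact Fréchet space $X$ with a $P$-base such that $|X|=\mathfrak c$ and the Cantor–Bendixson derivative $X^{(\omega)}$ is a single point. The space is not first countable at that point.*

Thus the question above has a negative answer. Theorem D also shows that analyticity cannot be omitted from Theorem A or Theorem B(1). The example in [DF, §5] shows that, consistently, it cannot be omitted from Theorem B(2).

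## 2. Selectivity

Fix a point $x\in X$. For a sequence $\mathbf y=(y_m)_{m\in\omega}$ in $X$, let
$$\mathcal H(\mathbf y)=\{A\subseteq\omega:\ \{m\in A:y_m\in U\}\text{ is infinite for every neighbourhood }U\text{ of }x\}.$$
This family is a coideal: it is closed under supersets and finite changes, and if it contains $A\cup B$ then it contains $A$ or $B$.

A coideal $\mathcal H$ is *selective* if for all $A_0\supseteq A_1\supseteq\cdots$ in $\mathcal H$ there is $B\in\mathcal H$ such that
$$B\subseteq A_0,\qquad\text{and}\qquad m\in A_{n+1}\ \text{ whenever }n<m\text{ are in }B.\tag{1}$$
Such a $B$ is almost contained in every $A_n$.

For countably tight spaces the next lemma is well known (compare [T1, §12]). We include a proof that uses tightness only at $x$.

**Lemma 2.1.** *If $X$ is regular and countably compact and $t(x,X)\le\omega$, then every $\mathcal H=\mathcal H(\mathbf y)$ is selective.*

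*Proof.* We use the following observation twice.

(†) Let $\mathcal D$ be a family of infinite subsets of $\omega$ such that each neighbourhood of $x$ contains $\{y_m:m\in D\}$ for some $D\in\mathcal D$. Then there are countably many $D_k\in\mathcal D$ such that any set almost containing each $D_k$ belongs to $\mathcal H$.

To see this, choose a cluster point $z_D$ of $(y_m)_{m\in D}$ for each $D$. By regularity, $x\in\overline{\{z_D:D\in\mathcal D\}}$. By tightness, $x$ is in the closure of countably many $z_{D_k}$. Every open neighbourhood of $x$ then contains some $z_{D_k}$, and hence contains $y_m$ for infinitely many $m\in D_k$.

Let $A_0\supseteq A_1\supseteq\cdots$ be in $\mathcal H$. Apply (†) to the family of infinite sets almost contained in every $A_n$, and put $A=\bigcup_k(D_k\cap A_k)$. Then $A\in\mathcal H$, $A\subseteq A_0$, and each $A\setminus A_n$ is finite.

Choose $0=l_0<l_1<\cdots$ with $A\cap[l_{j+1},\infty)\subseteq A_{l_j}$, and put $I_j=[l_j,l_{j+1})$. One of $A\cap\bigcup_jI_{2j}$ and $A\cap\bigcup_jI_{2j+1}$ belongs to $\mathcal H$; call it $A'$. Any $B\subseteq A'$ that meets each $I_j$ in at most one point satisfies (1). It remains to find such a $B$ in $\mathcal H$.

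Let $\mathcal T$ be the family of sets $\{m\in A':y_m\in U\}$, where $U$ is a neighbourhood of $x$. The sets $J_T=\{j:T\cap I_j\neq\emptyset\}$, for $T\in\mathcal T$, lie in a common free ultrafilter. By the Balcar–Vojtáš theorem [BV], for every free ultrafilter on $\omega$ there is an almost disjoint family $\mathcal R$ of infinite sets such that each member of the ultrafilter contains a member of $\mathcal R$. Each member of $\mathcal R$ has $\mathfrak c$ almost disjoint infinite subsets, and $|\mathcal T|\le\mathfrak c$. So there are pairwise almost disjoint infinite sets $R_T\subseteq J_T$, for $T\in\mathcal T$.

Let $D_T$ consist of one point of $T\cap I_j$ for each $j\in R_T$. Apply (†) to $\{D_T:T\in\mathcal T\}$. After deleting finitely many points from each of the resulting countably many sets, no two of them meet the same $I_j$. Their union is the required $B$. ∎

## 3. Analytic directed sets

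Until the proof of Theorem B, $P$ is an analytic directed set of calibre $(\omega_1,\omega)$.

For a tree $T\subseteq P^{<\omega}$, put $\operatorname{succ}_T(u)=\{p:u^\frown p\in T\}$. The next lemma combines the calibre hypothesis with a rank argument of the kind used in the Hechler–Laver tree dichotomy [Mi]. The ideal in it is arbitrary, which is what lets us handle non-definable neighbourhood filters.

**Lemma 3.1.** *Let $\mathcal I$ be a $\sigma$-ideal of subsets of $P$ with $P\notin\mathcal I$. There is a nonempty tree $T\subseteq P^{<\omega}$ such that $\operatorname{succ}_T(u)\notin\mathcal I$ for all $u\in T$, and every infinite branch of $T$ is a bounded sequence.*

*Proof.* The set of bounded sequences in $P$ is analytic, so it is the range of a continuous map $g$ on $\omega^\omega$. Let
$$R=\{(g(w){\restriction}n,\ w{\restriction}n):w\in\omega^\omega,\ n\in\omega\},$$
a tree on $P\times\omega$. By continuity, every infinite branch $(\mathbf p,w)$ of $R$ satisfies $\mathbf p=g(w)$, so $\mathbf p$ is bounded.

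Define decreasing subsets $R_\xi$ of $R$. Start with $R_0=R$, take intersections at limits, and put
$$N_\xi(\nu)=\{p:\exists k\ \ \nu^\frown(p,k)\in R_\xi\},\qquad R_{\xi+1}=\{\nu\in R_\xi:N_\xi(\nu)\notin\mathcal I\}.$$
Let $R_\infty$ and $N_\infty$ be the eventual values.

Suppose that the root belongs to $R_\infty$. Build $T$ recursively, attaching to each $u\in T$ a sequence $w_u$ with $(u,w_u)\in R_\infty$. Set $\operatorname{succ}_T(u)=N_\infty(u,w_u)$, and for each $p$ in this set obtain $w_{u^\frown p}$ by appending a witness $k$ to $w_u$. This tree is as required.

Suppose instead that the root is not in $R_\infty$. For $\nu\in R\setminus R_\infty$, let $\operatorname{rk}(\nu)$ be the $\xi$ with $\nu\in R_\xi\setminus R_{\xi+1}$, and put $N(\nu)=N_{\operatorname{rk}(\nu)}(\nu)\in\mathcal I$. If $p\notin N(\nu)$ and $\nu^\frown(p,k)\in R$, then this extension is outside $R_\infty$ and has smaller rank than $\nu$.

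Recursively choose $p_\alpha\in P$, for $\alpha<\omega_1$, outside all sets $N(u,w)$ such that $(u,w)\in R\setminus R_\infty$ and $u$ has its entries in $\{p_\beta:\beta<\alpha\}$. Each step avoids only countably many members of $\mathcal I$, so this is possible.

By calibre, some sequence $(p_{\alpha_n})_n$ with $\alpha_0<\alpha_1<\cdots$ is bounded, and so equals $g(w)$ for some $w$. The nodes $(g(w){\restriction}n,w{\restriction}n)$ then have strictly decreasing ranks, a contradiction. ∎

The ultrafilter argument below is modelled on the theorem that analytic selective ideals are bisequential [T2, Theorem 7.53].

**Proposition 3.2.** *Let $X$ be regular and countably compact, with $t(x,X)\le\omega$ and a local $P$-base $(U_p)$ at $x$. Then $x$ is strongly Fréchet.*

*Proof.* Let $A_0\supseteq A_1\supseteq\cdots$ have $x$ in their closures. Choose countable $D_n\subseteq A_n$ with $x\in\overline{D_n}$. Partition $\omega$ into infinite sets $E_n$, and let $(y_m)_{m\in E_n}$ list each point of $D_n$ infinitely often. Write $E_{\ge n}=\bigcup_{k\ge n}E_k$.

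Take an ultrafilter $\mathcal U$ containing all the sets $E_{\ge n}$ and $\{m:y_m\in U_p\}$. It is free, and therefore $\mathcal U\subseteq\mathcal H(\mathbf y)$. For $S\subseteq P$ put
$$K(S)=\{m:y_m\notin U_p\text{ for some }p\in S\}.$$
Let $\mathcal I$ be the $\sigma$-ideal generated by the sets $S$ with $K(S)\notin\mathcal U$.

We claim that $P\in\mathcal I$. If not, take $T$ from Lemma 3.1. We define *admissible* finite sets $s\subseteq\omega$ and nodes $u_s\in T$. The empty set is admissible, and $u_\emptyset$ is the root. If $s$ is admissible, put
$$B_s=K(\operatorname{succ}_T(u_s))\in\mathcal U.$$
For each $m\in B_s$ above all elements of $s$, declare $s\cup\{m\}$ admissible, and choose $u_{s\cup\{m\}}=u_s{}^\frown p\in T$ with $y_m\notin U_p$.

The sets
$$C_n=\bigcap\{B_s:s\subseteq\{0,\dots,n-1\}\text{ admissible}\}$$
decrease and belong to $\mathcal U$. Lemma 2.1 gives $B=\{m_0<m_1<\cdots\}\in\mathcal H(\mathbf y)$ with $m_0\in C_0$ and $m_{k+1}\in C_{m_k+1}$. By induction, all finite initial segments of $B$ are admissible. Their nodes form a branch of $T$, which is bounded by some $q$. Thus $y_m\notin U_q$ for all $m\in B$, contradicting $B\in\mathcal H(\mathbf y)$.

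Hence $P=\bigcup_jS_j$ with $K(S_j)\notin\mathcal U$. Choose $m_n\in E_{\ge n}\setminus\bigcup_{j\le n}K(S_j)$. Then $y_{m_n}\in A_n$. If $p\in S_j$, then $y_{m_n}\in U_p$ for all $n\ge j$. So $y_{m_n}\to x$. ∎

A *block sequence* is a sequence $(b_k)_{k\in\omega}$ of nonempty finite subsets of $\omega$ with $\max b_k<\min b_{k+1}$. Block sequences form a Polish space in the product of discrete topologies. A *condensation* of a block sequence $\mathbf c$ is a block sequence whose terms are finite unions of terms of $\mathbf c$.

**Milliken's theorem** ([Mil]; see also [DK, Theorem 2]). *If $\mathcal X$ is an analytic set of block sequences, there is a block sequence whose condensations all lie in $\mathcal X$ or all lie outside $\mathcal X$.*

Our use of this theorem adapts an idea of Dodos and Kanellopoulos [DK], who used it to construct perfect Luzin gaps, extending work of Krawczyk and Todorčević.

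Given a local base $(U_p)$ at $x$, call a set $S$ of indices *small* if $\bigcap_{p\in S}U_p$ is a neighbourhood of $x$. If the index set is a countable union of small sets, then $X$ is first countable at $x$.

**Proof of Theorem A.** By Proposition 3.2 it suffices to prove (b). Suppose that $x$ is strongly Fréchet and has no countable base. We construct $\mathfrak c$ elements of $P$ with no infinite bounded subfamily.

*Step 1: a tree of convergent sequences.* Apply Lemma 3.1 to the $\sigma$-ideal generated by the small sets. If $S$ is not small, then $x$ is in the closure of $\bigcup_{p\in S}(X\setminus U_p)$, so some sequence in this union converges to $x$.

Use this recursively at the nodes of the tree. We obtain $p_s\in P$ and $y_s\in X\setminus U_{p_s}$, for all nonempty finite $s\subseteq\omega$, such that:

(i) for each finite $s$, $y_{s\cup\{n\}}\to x$ as $n\to\infty$;

(ii) for each infinite $A\subseteq\omega$, the set of $p_s$ with $s$ a nonempty finite initial segment of $A$ is bounded.

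*Step 2: a homogeneous block sequence.* For a block sequence $\mathbf b$, put
$$t_k(\mathbf b)=b_0\cup\dots\cup b_{2k}\cup\{\min b_{2k+2}\}.$$
Let $\mathcal X$ be the set of $\mathbf b$ for which $(p_{t_k(\mathbf b)})_k$ is bounded. It is a continuous preimage of the set of bounded sequences, so it is analytic. Let $\mathbf c$ be given by Milliken's theorem. We claim that no condensation of $\mathbf c$ lies in $\mathcal X$. It suffices to find one condensation outside $\mathcal X$.

For $m\ge n+2$ let $s(n,m)=c_0\cup\dots\cup c_n\cup\{\min c_m\}$. By (i), $x$ is in the closure of each of the decreasing sets $\{y_{s(n,m)}:n\ge k,\ m\ge n+2\}$. So there are $n_k\to\infty$ and $m_k\ge n_k+2$ with $y_{s(n_k,m_k)}\to x$. Passing to a subsequence, assume that $m_k\le n_{k+1}$. Define
$$b_0=\bigcup_{i\le n_0}c_i,\qquad b_{2k+1}=\bigcup_{n_k<i<m_k}c_i,\qquad b_{2k+2}=\bigcup_{m_k\le i\le n_{k+1}}c_i .$$
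This is a condensation of $\mathbf c$, and $t_k(\mathbf b)=s(n_k,m_k)$. If $q$ bounded all the $p_{t_k(\mathbf b)}$, then $U_q$ would miss a sequence converging to $x$. Hence $\mathbf b\notin\mathcal X$, and the claim follows.

*Step 3: an unbounded family.* For $\sigma\in2^\omega$ put
$$A_\sigma=\bigcup_ic_{2i}\ \cup\bigcup_{\sigma(i)=1}c_{2i+1},$$
and let $q_\sigma$ be a bound given by (ii) for $A_\sigma$. We claim that $(q_{\sigma_k})_k$ is unbounded whenever $(\sigma_k)_k$ is strictly increasing in the lexicographic order.

Such a sequence converges to its supremum $\sigma$. Let $i_k$ be the first coordinate at which $\sigma_k$ and $\sigma$ differ. Then $\sigma_k(i_k)=0$, $\sigma(i_k)=1$ and $i_k\to\infty$. We may assume that $(i_k)$ is strictly increasing.

Put $b_{2k+1}=c_{2i_k+1}$. Let $b_0$ be the part of $A_\sigma$ below $b_1$, and let $b_{2k+2}$ be the part of $A_\sigma$ between $b_{2k+1}$ and $b_{2k+3}$. Then $\mathbf b$ is a condensation of $\mathbf c$, and $\min b_{2k+2}=\min c_{2i_k+2}$.

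The set $A_{\sigma_k}$ agrees with $A_\sigma$ below $c_{2i_k+1}$, omits that block, and continues with $c_{2i_k+2}$. Thus $t_k(\mathbf b)$ is an initial segment of $A_{\sigma_k}$, and $p_{t_k(\mathbf b)}\le q_{\sigma_k}$. The claim now follows from Step 2.

Finally, choose $r_\sigma$ above both $q_\sigma$ and $q_{1-\sigma}$. Every infinite subset of $2^\omega$ contains a strictly monotone sequence, and $\sigma\mapsto1-\sigma$ reverses the order. So no infinite subfamily of $(r_\sigma)_{\sigma\in2^\omega}$ is bounded. This contradicts calibre $(\omega_1,\omega)$. ∎

**Proof of Theorem B.** (1) Sufficiency is Theorem A(a). Conversely, suppose that $(p_\alpha)_{\alpha<\omega_1}$ has no infinite bounded subfamily. Let $X$ be the one-point compactification of the discrete space $\omega_1$. It is countably tight and not first countable. The sets $X\setminus\{\alpha:p_\alpha\le p\}$ form a local $P$-base at infinity, and the isolated points have constant $P$-bases.

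(2) If $P$ has calibre $\omega_1$, then compact spaces with a $P$-base are countably tight [DF, Corollary 3.2], and (1) applies.

Conversely, suppose that $(p_\alpha)_{\alpha<\omega_1}$ has no uncountable bounded subfamily. In the ordinal space $\omega_1+1$, the sets $(\sup\{\alpha:p_\alpha\le p\},\omega_1]$ form a local $P$-base at $\omega_1$. Every other point has a decreasing countable base $(V_n)$. Take an increasing unbounded sequence $(q_n)$ in $P$ and put $n(p)=\min\{n:q_n\not\le p\}$. Then $(V_{n(p)})_{p\in P}$ is a local $P$-base at that point. So $\omega_1+1$ has a $P$-base. ∎

## 4. Weakly basic directed sets

We use two published results.

* **Mathias** ([Ma]; see also [T2, Chapter 7]). If $\mathcal H$ is a selective coideal, $A\in\mathcal H$, and $\mathcal X\subseteq[\omega]^\omega$ is analytic, then there is $H\in\mathcal H$ with $H\subseteq A$ such that $[H]^\omega$ is contained in $\mathcal X$ or disjoint from $\mathcal X$.
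* **Juhász–Shelah** [JS]. In a compact space $C$ we have $\pi\chi(x,C)\le t(x,C)$. In particular, if $t(x,C)\le\omega$, there are countably many nonempty open sets such that every neighbourhood of $x$ contains one of them.

The following is a local form of the weak Fréchet property studied by Malykhin and Tironi [MT].

**Lemma 4.1.** *Let $X$ be compact, $t(x,X)\le\omega$, and $H\in\mathcal H(\mathbf y)$. There are pairwise disjoint finite sets $F_k\subseteq H$ such that every neighbourhood of $x$ meets $\{y_m:m\in F_k\}$ for all but finitely many $k$.*

*Proof.* Let $C$ be the compact set of cluster points of $(y_m)_{m\in H}$. It contains $x$. Take nonempty relatively open sets $W_i\subseteq C$, for $i\in\omega$, from the Juhász–Shelah theorem. Choose open $V_i\subseteq X$ meeting $C$ with $\overline{V_i}\cap C\subseteq W_i$.

The set $G_i=\{m\in H:y_m\in V_i\}$ is infinite, and all cluster points of $(y_m)_{m\in G_i}$ lie in $W_i$. By compactness, any open set containing $W_i$ contains $y_m$ for almost all $m\in G_i$. Now choose disjoint finite sets $F_k\subseteq H$ such that $F_k$ meets each of $G_0,\dots,G_k$. ∎

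**Proof of Theorem C.** Let $(U_p)$ be the local $P$-base and $(O_i)_{i\in\omega}$ a base for the topology of $P$.

We first show that for every sequence $\mathbf y$, each $A\in\mathcal H(\mathbf y)$ has an infinite subset along which $\mathbf y$ converges to $x$. Put $K_p=\{m:y_m\notin U_p\}$, and let
$$\mathcal X_i=\{a\in[\omega]^\omega:\text{each finite subset of }a\text{ lies in }K_p\text{ for some }p\in O_i\}.$$
This set is closed in $[\omega]^\omega$. By Lemma 2.1 and Mathias's theorem, there are $A\supseteq H_0\supseteq H_1\supseteq\cdots$ in $\mathcal H(\mathbf y)$ with $[H_i]^\omega$ contained in or disjoint from $\mathcal X_i$. By selectivity, take $H\subseteq A$ in $\mathcal H(\mathbf y)$ that is almost contained in every $H_i$.

Suppose that $(y_m)_{m\in H}$ does not converge to $x$. Then $K_p\cap H$ is infinite for some $p$. Whenever $p\in O_i$, we have $K_p\cap H_i\in\mathcal X_i$, and therefore $H_i\in\mathcal X_i$.

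Take $(F_k)$ from Lemma 4.1 and a decreasing base $(O_{i_j})_j$ at $p$. Choose $k_0<k_1<\cdots$ with $F_{k_j}\subseteq H_{i_j}$, and then $p_j\in O_{i_j}$ with $F_{k_j}\subseteq K_{p_j}$. Since $p_j\to p$, some $q$ bounds a subsequence of $(p_j)$. Then $U_q$ misses $\{y_m:m\in F_k\}$ for infinitely many $k$, a contradiction.

It follows that $x$ is strongly Fréchet. Given decreasing sets $A_n$ with $x$ in their closures, define $\mathbf y$ and $E_{\ge n}$ as in Proposition 3.2. Selectivity gives $A\in\mathcal H(\mathbf y)$ almost contained in every $E_{\ge n}$. Take $H\subseteq A$ as above and increasing $m_n\in H\cap E_{\ge n}$. Then $y_{m_n}\in A_n$ and $y_{m_n}\to x$.

Finally, every $p\in P$ lies in a small $O_i$. Otherwise, take a decreasing base $(O_{i_j})_j$ at $p$ and apply the strong Fréchet property to the sets $\bigcup_{q\in O_{i_j}}(X\setminus U_q)$. We obtain $q_j\to p$ and $a_j\notin U_{q_j}$ with $a_j\to x$. A bound for a subsequence of $(q_j)$ contradicts this convergence. Thus $P$ is a countable union of small sets. ∎

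## 5. Consequences

**Example 5.1.** Order the positive cone $\ell^1_+$ coordinatewise. It is analytic. It is also weakly basic, since a convergent sequence $p_n\to p$ has a subsequence with $\sum_k\|p_{n_k}-p\|_1<\infty$, which is bounded by $p+\sum_k|p_{n_k}-p|$. In particular it has calibre $(\omega_1,\omega)$.

It is not Tukey reducible to any $\mathcal K(M)$. Suppose that $\phi:\ell^1_+\to\mathcal K(M)$ maps unbounded sets to unbounded sets. Then every $K\in\mathcal K(M)$ has a Vietoris neighbourhood with bounded preimage. Otherwise there are finite sets $F_n$ with $\|\sup F_n\|_1>n$ whose images converge to $K$, so that $\bigcup_nF_n$ is unbounded and has bounded image. It follows that $\ell^1_+$ is a countable union of bounded sets, which a diagonal argument refutes.

By Bartoszyński's theorem [Bar], the additivity $\operatorname{add}(\mathcal N)$ of the null ideal is the least size of a subset of $\ell^1_+$ that is unbounded under eventual domination. If $\operatorname{add}(\mathcal N)>\omega_1$, a pigeonhole argument gives calibre $\omega_1$. If $\operatorname{add}(\mathcal N)=\omega_1$, there is an $\omega_1$-chain that is increasing and unbounded under eventual domination, and calibre $\omega_1$ fails. Theorem B therefore gives:

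*All compact spaces with an $\ell^1_+$-base are first countable if and only if $\omega_1<\operatorname{add}(\mathcal N)$.*

The next two corollaries extend the results of [F] quoted in the introduction.

**Corollary 5.2.** *Let $P$ be weakly basic, or analytic of calibre $(\omega_1,\omega)$. Every scattered compact space of countable height with a $P$-base is countable.*

*Proof.* In a scattered compact space of countable height, every non-isolated point is the limit of a sequence of points of smaller rank. Induction on rank in $\overline A$, for each subset $A$, therefore gives countable tightness. By Theorem A or C the space is first countable, and a first countable scattered compact space is countable. ∎

**Corollary 5.3.** *If $P$ is analytic of calibre $(\omega_1,\omega)$, every Fréchet topological group with a $P$-base is metrizable.*

*Proof.* Fréchet groups are strongly Fréchet [N]. Apply Theorem A(b) and the Birkhoff–Kakutani theorem. ∎

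## 6. Proof of Theorem D

We refine the topology of a subset of $2^\omega$ by a recursion of length $\mathfrak c$, in the style of van Douwen [vD]. Avilés, Marciszewski and Plebanek [AMP, Example 9.1] constructed a scattered compactum of the same height and cardinality that contains no one-point compactification of an uncountable discrete space. Here we must control uncountable families of compact sets, and not only of points.

Until a new topology is introduced, topological terms refer to $2^\omega$. Let $\mathcal C$ be its countable algebra of clopen sets. Two sets *agree near $z$* if they have the same intersection with some neighbourhood of $z$.

### Systems and codes

A *system* consists of a set $Y\subseteq2^\omega$, a function $r:Y\to\omega$, and sets $C_y$ for $y\in Y$, such that:

(S1) $C_y$ is countable and closed in $2^\omega$, and $y\in C_y\subseteq Y$;

(S2) $r(z)<r(y)$ for all $z\in C_y\setminus\{y\}$;

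(S3) $C_y$ and $C_z$ agree near $z$, for all $z\in C_y$.

An *extension* of a system enlarges $Y$ and keeps the old values $r(y)$ and $C_y$.

Call a nonempty compact set $K\subseteq Y$ *coherent* if it agrees with $C_z$ near $z$ for every $z\in K$. Each $C_y$ is coherent, and finite unions of coherent sets are coherent. A coherent set is covered by finitely many $C_z$. It is therefore countable, and $r$ is bounded on it.

Consider the Polish space
$$\mathbb M=\omega\times\mathcal K(2^\omega)\times(2^\omega)^\omega\times\mathcal C^\omega\times\omega^\omega\times([\omega]^{<\omega})^{\mathcal C},$$
where $\mathcal K(2^\omega)$ has the Vietoris topology and countable sets are discrete. A *code* for a coherent set $K$ is a point $(N,K,e,V,\rho,F)\in\mathbb M$ such that:

(a) $K=\{e(i):i\in\omega\}$, and $\rho(i)=r(e(i))<N$ for all $i$;

(b) $e(i)\in V(i)$ and $K\cap V(i)=C_{e(i)}\cap V(i)$ for all $i$;

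(c) for each $W\in\mathcal C$, we have $e(i)\in W$ for all $i\in F(W)$, and $K\cap W\subseteq\bigcup_{i\in F(W)}V(i)$.

By compactness, every coherent set has a code. Coherent sets and codes remain so in extensions.

**Lemma 6.1.** *Consider a system with $|Y|<\mathfrak c$. Let $D\subseteq\mathbb M$ be a nonempty countable set of codes without isolated points. There is an extension, with at most countably many new points, in which a single coherent set contains the sets coded by infinitely many members of $D$.*

*Proof.* *Choosing a limit.* Let $Z$ be the closure of $D$ in $\mathbb M$, a perfect Polish space. Let $g_i:Z\to2^\omega$ be the coordinate map giving $e(i)$. Let $O_i$ be the open set of points at which $g_i$ is locally constant.

The closed relation
$$R_i=\{(c,c')\in Z^2:c\notin O_i,\ g_i(c)=g_i(c')\}$$
is nowhere dense. Indeed, if it contained a nonempty open rectangle $G\times G'$, then $g_i$ would be constant on $G$, giving $G\subseteq O_i$. By Mycielski's theorem [K, 19.1], there is a Cantor set $E\subseteq Z$ such that no pair of distinct points of $E$ lies in any $R_i$.

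Each $g_i$ is injective on $E\setminus O_i$. Since $|Y|\cdot\aleph_0<\mathfrak c$, there is $c\in E$ such that, for every $i$, either $c\in O_i$ or $g_i(c)\notin Y$. Write $c=(N,K,e,V,\rho,F)$. Choose distinct points
$$c_n=(N,K_n,e_n,V_n,\rho_n,F_n)\in D$$
converging to $c$. Then
$$e(i)\in Y\quad\Longrightarrow\quad e_n(i)=e(i)\text{ for almost all }n.\tag{2}$$

*The set $K$ is countable.* For fixed $i$ and $W$, the values $V_n(i)$, $\rho_n(i)$ and $F_n(W)$ eventually equal their limits. For clopen $W$, the truth values of "$e_n(i)\in W$" and "$K_n\cap W=\emptyset$" also eventually equal those for the limit. Consequently $e(i)\in K\cap V(i)$, and $c$ satisfies (c). By (a), (b) and (S2) applied to $c_n$ for large $n$,
$$e(j)\in V(i)\setminus\{e(i)\}\quad\Longrightarrow\quad\rho(j)<\rho(i).\tag{3}$$

Let $z\in K$. By (c) with $W=2^\omega$, we have $z\in V(i)$ for some $i$. Choose such an $i$ with $\rho(i)$ least. If $z\ne e(i)$, take a clopen $W$ with $z\in W\subseteq V(i)\setminus\{e(i)\}$. By (c), some $j$ has $e(j)\in W$ and $z\in V(j)$. Then (3) contradicts minimality. Thus $K=\{e(i):i\in\omega\}$.

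*Old points.* The set $L=K\cup\bigcup_nK_n$ is countable and compact. Let $z\in L\cap Y$. We claim that $L$ agrees near $z$ with $K_0\cup\dots\cup K_l$ for some $l$.

If $z\notin K$, this holds because a neighbourhood of $z$ misses $K$ and almost all $K_n$. If $z=e(i)$, then (2) and (b) give $l$ such that $K_n\cap V(i)=C_z\cap V(i)$ for all $n\ge l$. Passing to the limit, $K\cap V(i)$ is this same set, and the claim follows.

Since $K_0\cup\dots\cup K_l$ is coherent and contains $z$, we conclude that
$$r(z)<N\quad\text{and}\quad L\text{ agrees with }C_z\text{ near }z\qquad(z\in L\cap Y).\tag{4}$$

*New points.* Each $y\in L\setminus Y$ lies in $K$. Choose $i(y)$ with $e(i(y))=y$, and define
$$r(y)=N+\rho(i(y)),\qquad C_y=L\cap V(i(y)).$$
Condition (S1) holds on $Y\cup L$, and (S2) follows from (3) and (4). The set $L$ agrees with $C_z$ near every $z\in L$, by (4) for old points and by definition for new ones. This gives (S3) and shows that $L$ is coherent. It contains every $K_n$. ∎

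### The recursion

List the nonempty countable subsets of $\mathbb M$ without isolated points as $(D_\xi)_{\xi<\mathfrak c}$, each appearing cofinally often. Build an increasing chain of systems $Y_\xi$ with $|Y_\xi|\le|\xi|+\aleph_0$, starting with the empty system and taking unions at limits.

At step $\xi$, first apply Lemma 6.1 if $D_\xi$ consists of codes for the current system. Then, in either case, add one further point $y$ with $r(y)=0$ and $C_y=\{y\}$. The union of the chain is a system $Y$ of cardinality $\mathfrak c$.

Let $Q$ be the directed set of its coherent sets under inclusion. We check that $Q$ has calibre $(\omega_1,\omega)$. Given uncountably many distinct members of $Q$, choose one code for each. This uncountable subset of $\mathbb M$ contains a nonempty countable set $D$ without isolated points.

The sets coded by $D$ have countable union. As $\operatorname{cf}(\mathfrak c)>\omega$, this union lies in some $Y_\eta$, and $D$ consists of codes for every $Y_\xi$ with $\xi\ge\eta$. At a stage $\xi\ge\eta$ with $D_\xi=D$, infinitely many of these sets were placed inside one coherent set, as required.

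Hence $P=\omega\times Q$ also has calibre $(\omega_1,\omega)$.

### The space

By (S3), there is a topology $\tau$ on $Y$ in which the sets $C_y\cap V$, with $y\in V\in\mathcal C$, form a base of open neighbourhoods of $y$. It refines the Cantor topology, so it is Hausdorff. Every coherent set is $\tau$-open, and the two topologies coincide on it.

Thus $(Y,\tau)$ is locally compact, locally countable and first countable, and $Q$ is cofinal among its compact sets. In particular its compact sets are countable, so it is not $\sigma$-compact.

Let $X=Y\cup\{\infty\}$ be the one-point compactification. Then $|X|=\mathfrak c$, and $X$ is not first countable at $\infty$. It has a $P$-base: for $(n,K)\in P$, use $X\setminus K$ at $\infty$, and $\{z\in C_y:z{\restriction}n=y{\restriction}n\}$ at $y\in Y$.

By (S2) and induction, $X^{(n)}\cap Y\subseteq\{y:r(y)\ge n\}$. So $X$ is scattered and $X^{(\omega)}\subseteq\{\infty\}$. By [DF, Theorem 4.4], quoted in the introduction, its height is not finite. Hence $X^{(\omega)}=\{\infty\}$.

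It remains to prove the Fréchet property at $\infty$. Suppose that no sequence in $A\subseteq Y$ converges to $\infty$. Then every sequence in $A$ has a $\tau$-cluster point in $Y$.

Let $z$ belong to the closure of $A$ in $2^\omega$. Any sequence in $A$ converging to $z$ in $2^\omega$ must have $z$ as a $\tau$-cluster point. Hence $z\in Y$, and no such sequence avoids $C_z$. So $A\cap V\subseteq C_z$ for some clopen $V\ni z$. The closure of $A$ in $2^\omega$ is compact, so finitely many sets $C_z$ cover $A$. Therefore $\infty$ is not in the closure of $A$ in $X$. This completes the proof of Theorem D. ∎
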